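\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cR}{\mathcal{R}}
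\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\buil}{\mathscr{B}}
\newcommand{\apart}{\mathscr{A}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ft}{F^{\mathrm{t}}}
\newcommand{\Fs}{F^{\mathrm{sep}}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title[Lifting semisimple characters for all $p$]{Lifting semisimple characters from fixed-point subgroups in arbitrary residual characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

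\begin{abstract}
Let $\bG$ be a tame reductive group over a nonarchimedean local field of residual characteristic $p$, and let $\Gamma$ be a finite group of automorphisms whose connected fixed-point subgroup $\bH$ is reductive and tame. Bourgeois and Nevins lift every character-datum for $\bH$ to a $\Gamma$-stable one for $\bG$, provided that $p$ divides neither $|\Gamma|$ nor the order of the Weyl group. We drop both hypotheses and give a finite condition on coroots that is necessary and sufficient for invariant lifts to exist over every tame extension of the base field. If $p\nmid|\Gamma|$, the invariant lift is unique up to refactorization. It then exists as soon as $p$ is good for $\bG$ and prime to $|\pi_1(\bG_\der)|$, and no weaker hypothesis on $\bG$ suffices. We also classify the cyclic coprime actions on simple groups for which lifting holds.
\end{abstract}

\maketitle

\section{Introduction}

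A type for a reductive $p$-adic group $G=\bG(F)$ is a representation of a compact open subgroup that singles out a Bernstein block. In the constructions of \cite{BK,Yu,KY}, a type of positive depth is built upon a character $\vartheta$ of a pro-$p$ group $K_+$, called its \emph{semisimple character}. When $\bG$ is tame, the pair $(K_+,\vartheta)$ of a Kim--Yu type comes from a \emph{character-datum}. This consists of a tower of twisted Levi subgroups, a point of the building, and a generic quasicharacter of each member of the tower.

Let a finite group $\Gamma$ act on $\bG$, with connected fixed-point subgroup $\bH$. Stevens \cite{Stevens} obtained the semisimple characters of classical groups, for all odd $p$, by restricting invariant ones from $\GL(n)$, and Blasco and Blondel \cite{BB} treated $G_2$ in a similar way. For tame groups, Latham and Nevins \cite{LN} showed that a $\Gamma$-stable character-datum $\Sigma$ for $G$ restricts to a character-datum $\Sigma^\Gamma$ for $H$. Bourgeois and Nevins \cite[Theorem 4.1]{BN} proved the converse: up to refactorization, each character-datum for $H$ is some $\Sigma^\Gamma$. These last two papers assume that $p$ divides neither $|\Gamma|$ nor the orders of the Weyl groups. For $\Sp(2n)\subset\GL(2n)$ this means $p>2n$. Character-data make sense for every $p$, however, and Fintzen and Schwein \cite{FS} have constructed supercuspidal representations from such data even when $p=2$.

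In this paper we determine exactly when the lifting theorem holds, with no hypothesis on $p$. Let $\bA$ be a maximal torus of $\bH$; if $p=2$, first discard any direct factors $\SO(2n+1)$ of $\bH$. Put $\bM=\Cent_\bG(\bA)$, choose a maximal torus $\bT$ of $\bM$, and let
\[
\pi\colon X_*(\bT)\otimes\Q\longrightarrow X_*(\bA)\otimes\Q
\]
be the orthogonal projection for an invariant inner product. Write $R$ and $R_H$ for the sets of nonzero projections of the coroots of $\bG$ and of $\bH$. Say that a submodule $\Lambda$ of $Y=X_*(\bA)\otimes\Z_{(p)}$ is \emph{$R$-pure} if it contains every element of $Y$ in the $\Q$-span of $R\cap\Lambda$. By a \emph{lift} of a character-datum $\Delta$ we mean a $\Gamma$-invariant datum $\Sigma$ such that $\Sigma^\Gamma$ is a refactorization of $\Delta$ (Definition~\ref{def:lift}).

\begin{theorem*}[Theorem \ref{th:main}]
Let $p$ be arbitrary, and let $\Gamma\subset\Aut_F(\bG)$ be finite, with $\bG$ and $\bH$ reductive and tame. Every character-datum for $\bH$, over every finite tame extension of $F$, has a lift if and only if
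\begin{enumerate}
\item[\rm(C1)] the cokernel of $X^*(\bM)^\Gamma\to X^*(\bA)$ has order prime to $p$, and
\item[\rm(C2)] every $R_H$-pure submodule $\Lambda$ with $pY\subset\Lambda\subset Y$ is $R$-pure.
\end{enumerate}
In that case one can choose the lift so that $K_+(\Sigma)\cap H=K_+(\Delta)$ and $\vartheta(\Sigma)$ restricts to $\vartheta(\Delta)$. If $p\nmid|\Gamma|$, then {\rm(C1)} always holds, and lifts are unique up to refactorization.
\end{theorem*}

The criterion has the following consequences.
\begin{enumerate}[1)]
\item If $p\nmid|\Gamma|$, lifting holds whenever $p$ is good for $\bG$ and prime to $|\pi_1(\bG_\der)|$. This allows every $p$ for forms of $\GL(n)$ and $\SL(n)$, and every odd $p$ for the other classical groups. As a hypothesis on $\bG$ it is optimal (Corollary~\ref{cor:good}).
\item Under the same hypothesis on $\bG$, but with $\Gamma$ arbitrary, lifting is equivalent to (C1). It may hold or fail when $p$ divides $|\Gamma|$ (Example~\ref{ex:wild}).
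\item For $\bG$ simple and $\Gamma\neq1$ cyclic of order prime to $p$, lifting holds in exactly three situations beyond 1): outer automorphisms in type $A$, the pair $F_4\subset E_6$ with $p=3$, and the pair $G_2\subset D_4$ with $p=2$ (Theorem~\ref{th:cyclic}).
\end{enumerate}
When $p\nmid|\Gamma|$ we also decide whether one given datum over one given field has a lift (Theorem~\ref{th:single}). We do not answer this finer question when $p$ divides $|\Gamma|$.

Genericity here means Yu's condition GE1, as in \cite{BN,FS}. His condition GE2, which Kim and Yu require, is automatic under the hypotheses of \cite{BN} but not in general. Theorem~\ref{th:GE2} gives the exact criterion, for odd $p$, when it is imposed as well. We also adopt one convention on quasicharacters (Section~\ref{sec:generic}), which is vacuous unless $p$ divides the order of the fundamental group of the derived group.

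Here is the idea of the proof. Up to refactorization, $\Delta$ is encoded by a single character $\theta$ of $A_{0^+}$. It is observed in \cite[\S4.3]{BN} that one might extend $\theta$ to $T$ and apply Kaletha's Howe factorization \cite[\S3.6]{Kaletha}, but that an arbitrary extension need not give a stable datum. Condition (C1) provides the preferred extension $\theta\circ\pi$, a normalized form of the orbit average suggested in the introduction of \cite{BN}. We refine Kaletha's filtration of the root system to a filtration of $Y$ by lattices $\Lambda_r(\theta)$, and we factor $\theta\circ\pi$ equivariantly whenever all these lattices are $R$-pure. An induction along the filtration shows that it is enough to test purity modulo $p$, which gives (C2). For the converse we test the lifting property on data with one quasicharacter of suitably large depth.

Section~\ref{sec:prelim} sets up character-data for arbitrary $p$. Section~\ref{sec:restrict} compares the filtrations and coroots of $\bH$ and $\bG$, and proves the restriction statement that we need. Section~\ref{sec:lift} contains the proof of the main theorem, its consequences, and the variant with GE2.

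\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}

Let $F$ be a nonarchimedean local field with ring of integers $\mathfrak o$, uniformizer $\varpi$ and residue field $\mathfrak f$ of characteristic $p$. Extend its normalized valuation $\val$ to $\Fs$, and let $\Ft$ be its maximal tame extension. Fix a character $\psi$ of $F$ that is trivial on $\varpi\mathfrak o$ but not on $\mathfrak o$. Algebraic groups are written in boldface, their $F$-points in italics, and their Lie algebras in fraktur. Roots, characters and cocharacters are taken over $\Fs$.

Let $\bG$ be a connected reductive $F$-group and $\Gamma\subset\Aut_F(\bG)$ a finite subgroup. For a $\Gamma$-stable subgroup $\bL$, let $\bL^{[\Gamma]}$ be the largest smooth connected subgroup of $\bL^\Gamma$. Our only standing assumptions are that $\bH=\bG^{[\Gamma]}$ is reductive and that $\bG$ and $\bH$ split over $\Ft$. Without them one of the two groups has no character-data. If $|\Gamma|$ is invertible in $F$, then $\bG^\Gamma$ is smooth and $\bH$ is automatically reductive \cite[Theorem 2.1]{PY}.

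Unless we say otherwise, tori and twisted Levi subgroups are defined over $F$ and split over $\Ft$, and $E/F$ is a finite tame Galois extension splitting those under discussion. We write $\buil(G)$ for the enlarged building and $\apart(\bT)$ for the apartment of a maximal torus $\bT$ over $E$. Each point of $\buil(G)$ lies in $\buil(T)=\apart(\bT)^{\Gal(E/F)}$ for some $\bT$. Moy--Prasad filtrations are indexed using $\val$, so that $G_{x,r}=G\cap\bG(E)_{x,r}$ for $r>0$.

The Moy--Prasad isomorphism $\g_{x,s:r}\cong G_{x,s:r}$, for $0<s\le r\le2s$, is compatible with automorphisms. Over $E$ it sends $du_\alpha(z)$ to $u_\alpha(z)$ and $d\lambda(z)$ to $\lambda(1+z)$, for the root homomorphisms $u_\alpha$ and cocharacters $\lambda$ of any split maximal torus whose apartment contains $x$; see \cite[\S\S1--2]{Yu} and \cite[\S13.5]{KP}. Through it and $\psi$, an element $X\in\g^*_{x,-r}$ defines a character $\eta_X$ of $G_{x,r/2^+}$, which $X$ is said to \emph{realize}. A functional on the Lie algebra of a twisted Levi subgroup is extended to $\g$ by zero on the remaining root spaces.

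\subsection{Depth lattices and genericity}\label{sec:generic}

For a torus $\bT$ put $Y(\bT)=X_*(\bT)\otimes\Z_{(p)}$. For $r>0$ we have $\bT(E)_r=Y(\bT)\otimes E^\times_r$, and the norm $\Nm\colon\bT(E)_r\to T_r$ is onto because $E/F$ is tame. The functor $\bT\mapsto T_r$ is exact \cite[Lemma 3.1.3]{Kaletha}. Given a character $\theta$ of $T_{0^+}$ and $r>0$, set
\[
\Lambda_r(\theta)=\{\lambda\in Y(\bT):\theta\circ\Nm\circ\lambda\text{ is trivial on }E_r^\times\}.
\]
This Galois-stable lattice does not depend on $E$. It is an increasing, left-continuous step function of $r$, and it equals $Y(\bT)$ exactly when $r$ exceeds the depth of $\theta$. For a subtorus $\bT'$, the character $\theta$ is trivial on $T'_r$ if and only if $Y(\bT')\subset\Lambda_r(\theta)$. Since $(E_r^\times)^p\subset E^\times_{r^+}$, we have
\begin{equation}\label{eq:pstep}
p\Lambda_{r^+}(\theta)\subset\Lambda_r(\theta).
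\end{equation}
A Galois-equivariant linear map $f\colon Y(\bT')\to Y(\bT)$ induces maps $T'_r\to T_r$ for $r>0$, and $\Lambda_r(\theta\circ f)=f^{-1}\Lambda_r(\theta)$.

\begin{definition}\label{def:pure}
Let $Y$ be a free $\Z_{(p)}$-module of finite rank, and $\cR$ a finite set of vectors or of submodules of $Y$. For a submodule $\Lambda$, let $\cR(\Lambda)$ be the set of members of $\cR$ lying in $\Lambda$, and $\Q\cR(\Lambda)$ their span in $Y\otimes\Q$. We call $\Lambda$ \emph{$\cR$-pure} if $Y\cap\Q\cR(\Lambda)\subset\Lambda$. A set of vectors is \emph{$p$-unimodular} if each of its subsets $B$ generates a saturated submodule $\langle B\rangle$ of $Y$.
\end{definition}

If $\cR$ is $p$-unimodular, every submodule is $\cR$-pure. If instead some $\langle B\rangle$ is not saturated, its saturation has a strictly larger image in $Y/pY$, and so $\langle B\rangle+pY$ is not $\cR$-pure. For a maximal torus $\bT$ of $\bG$, the set of coroots $\Phi^\vee\subset Y(\bT)$ is $p$-unimodular if and only if $p$ is good for $\bG$ and $p\nmid|\pi_1(\bG_\der)|$; see \cite[I.4]{SS}.

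Let $\bL$ be a twisted Levi subgroup, $\bL^\ab=\bL/\bL_\der$ and $x\in\buil(L)$. For $r>0$ the map $L_{x,r}\to L^\ab_r$ is onto, and so is $T_r\to L_r^\ab$ for each maximal torus $\bT$ of $\bL$.

\smallskip
\noindent\textbf{Convention.} \emph{All quasicharacters $\phi$ of $L$ are required to be trivial on $L_{x,0^+}\cap\bL_\der(F)$.}
\smallskip

This is automatic if $p\nmid|\pi_1(\bG_\der)|$ \cite[\S3.5]{Kaletha}, in particular in the setting of \cite{BN}. It says that $\phi|_{L_{x,0^+}}$ comes from a character of $L^\ab_{0^+}$, whose pullback to $T_{0^+}$ we denote by $\phi_T$. If $\phi$ has depth at most $r$, it is then realized on $L_{x,r/2^+}$ by some $X\in(\mathfrak l^\ab)^*_{-r}$, as the construction of semisimple characters in \cite{BN} requires.

Suppose that $\phi$ has depth $r>0$, and let $\bL'\supset\bL$ be another twisted Levi subgroup. Then $\phi$ is \emph{$L'$-generic} if $\val X(d\alpha^\vee(1))=-r$ for all $\alpha\in\Phi(\bL',\bT)\setminus\Phi(\bL,\bT)$. For $z\in E$ with $\val z\ge r$ we have $\phi_T(\Nm\lambda(1+z))=\psi(\Tr_{E/F}(zX(d\lambda(1))))$. As $E/F$ is tame, this gives
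\begin{equation}\label{eq:LambdaX}
\Lambda_r(\phi_T)=\{\lambda\in Y(\bT):\val X(d\lambda(1))>-r\}.
\end{equation}
Thus $\phi$ is $L'$-generic if and only if $\Lambda_r(\phi_T)$ contains no coroot of $\bL'$ other than those of $\bL$.

\subsection{Semisimple characters}

As in \cite[Definition 2.10]{BN}, a \emph{character-datum} for $G$ is a tuple $\Sigma=(\vec\bG,x,\vec r,\vec\phi)$ consisting of twisted Levi subgroups
\[
\bG^0\subsetneq\dots\subsetneq\bG^d\subseteq\bG^{d+1}=\bG,
\]
a point $x\in\buil(G^0)$, real numbers $0<r_0<\dots<r_d$, and $G^{i+1}$-generic quasicharacters $\phi_i$ of $G^i$ of depth $r_i$. Put $r_{-1}=0$ and $s_i=r_i/2$. Following \cite{Yu,LN}, let
\[
K_+(\Sigma)=G^0_{x,0^+}G^1_{x,s_0^+}\cdots G^{d+1}_{x,s_d^+}.
\]
(The product displayed in \cite{BN} is the intersection of this group with $G^d$.) Choose $X_i$ realizing $\phi_i$ on $G^i_{x,s_i^+}$, and define $\hat\phi_i(gh)=\phi_i(g)\eta_{X_i}(h)$ for $g\in G^i_{x,0^+}$ and $h\in G_{x,s_i^+}$. The \emph{semisimple character} $\vartheta(\Sigma)$ is the product of the restrictions of the $\hat\phi_i$ to $K_+(\Sigma)$.

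We shall use the description of these objects by root subgroups \cite[\S\S2--4]{Yu}, which is valid for all $p$. Choose a maximal torus $\bT\subset\bG^0$ with $x\in\buil(T)$. For a positive concave function $f$ on $\Phi(\bG,\bT)\cup\{0\}$, the group $\bG(E)_{x,f}$ is, as a set, the direct product of $\bT(E)_{f(0)}$ and the groups $\mathbf U_\alpha(E)_{x,f(\alpha)}$ \cite[6.4.48]{BT}. Let $f_\Sigma$ equal $0^+$ on $\Phi(\bG^0,\bT)\cup\{0\}$ and $s_{i-1}^+$ on $\Phi(\bG^i,\bT)\setminus\Phi(\bG^{i-1},\bT)$. Then
\[
K_+(\Sigma)=G\cap\bG(E)_{x,f_\Sigma}.
\]
Let $J(\bG^i,r_i)=G\cap\bG(E)_{x,f}$, where $f$ equals $r_i^+$ on $\Phi(\bG^i,\bT)\cup\{0\}$ and $s_i^+$ elsewhere. Then $\hat\phi_i$ is the unique extension of $\phi_i|_{G^i_{x,0^+}}$ to $G^i_{x,0^+}G_{x,s_i^+}$ that is trivial on $J(\bG^i,r_i)$.

A character-datum $\Sigma'=(\vec\bG,x,\vec r,\vec\phi')$ is a \emph{refactorization} of $\Sigma$ if, for each $i$, the quasicharacter $\epsilon_i=\prod_{j\ge i}\phi_j'\phi_j^{-1}$ is trivial on $G^i_{x,r_{i-1}^+}$. This notion and the next lemma are due to Hakim and Murnaghan \cite[\S4.3]{HM}, who take $p$ odd.

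\begin{lemma}\label{lem:refactor}
If $\Sigma'$ is a refactorization of $\Sigma$, then $\vartheta(\Sigma')=\vartheta(\Sigma)$.
\end{lemma}

\begin{proof}
We have $\phi_i'\phi_i^{-1}=\epsilon_i\epsilon_{i+1}^{-1}$, where $\epsilon_{d+1}=1$ and $\epsilon_0$ has depth zero. For $1\le i\le d$, the depth of $\epsilon_i$ is at most $r_{i-1}$, so it is realized on $G^i_{x,s_{i-1}^+}$ by a functional $Z_i$ on $\Lie(\bG^{i,\ab})$. Define $\tilde\epsilon_i(gh)=\epsilon_i(g)\eta_{Z_i}(h)$ on $G^i_{x,0^+}G_{x,s_{i-1}^+}$, and put $\tilde\epsilon_0=\tilde\epsilon_{d+1}=1$. The same $Z_i$ realizes $\epsilon_i$ on $G^i_{x,s_i^+}$ and on $G^{i-1}_{x,s_{i-1}^+}$. Hence $\hat\phi'_i\hat\phi_i^{-1}=\tilde\epsilon_i\tilde\epsilon_{i+1}^{-1}$ on $K_+(\Sigma)$, and the product over $i$ is trivial.
\end{proof}

The next lemma is a lattice version of arguments in \cite[\S3.6]{Kaletha}.

\begin{lemma}\label{lem:howe}
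With $\Sigma$ and $\bT$ as above, put $\tau=\prod_i\phi_i|_{T_{0^+}}$. Then $\tau$ has depth $r_d$. For $r_{i-1}<r\le r_i$, the lattice $\Lambda_r(\tau)$ is $\Phi^\vee$-pure, and the coroots it contains are those of $\bG^i$. Moreover $(\bT,x,\tau)$ determines $\Sigma$ up to refactorization.
\end{lemma}

\begin{proof}
On $T_r$ we have $\tau=\prod_{j\ge i}\phi_j$. So $\tau$ has depth $r_d$, and $\Lambda_r(\tau)$ contains $Y(\bT\cap\bG^i_\der)$, which is the saturated module spanned by the coroots of $\bG^i$. Let $\alpha$ be a root of $\bG^{j+1}$ but not of $\bG^j$, with $j\ge i$. On $E^\times_{r_j}$ we have $\tau\circ\Nm\circ\alpha^\vee=\phi_j\circ\Nm\circ\alpha^\vee\ne1$, so $\alpha^\vee\notin\Lambda_r(\tau)$. This proves the assertions about $\Lambda_r(\tau)$, and shows that $\tau$ determines $\vec\bG$ and $\vec r$. Finally, the restriction of $\prod_{j\ge i}\phi_j$ to $G^i_{x,r_{i-1}^+}$ is determined by its restriction to $T_{r_{i-1}^+}$, where it equals $\tau$.
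\end{proof}

\section{Restricting characters}\label{sec:restrict}

The results of \cite{LN} are not available in our generality, so this section supplies what we need. Let $\bS$ be a maximal torus of $\bH$, let $E$ split $\bS$ and $\bG$, and let $K$ be the maximal unramified extension of $E$.

\subsection{Comparing filtrations}

The building of $\Cent_\bG(\bS)$ is the union of the apartments of $\bG$ whose tori contain $\bS$, and $X_*(\bS)\otimes\R$ acts on it by translations. Over $K$ it is the fixed-point set of $\bS(K)_0$ (cf.\ \cite[\S1]{PY}). Indeed, any point can be written $nz$, with $z$ in this building and $n$ in the unipotent radical of a parabolic subgroup with Levi factor $\Cent_\bG(\bS)$. Choose $s\in\bS(K)_0$ with $\beta(s)-1$ a unit for every root $\beta$ of that radical. If $s$ fixes $nz$, then $n^{-1}sns^{-1}$ fixes $z$, and induction on the height of roots shows that $n$ fixes $z$.

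Call a map
\[
\iota\colon\buil(\bH,\Ft)\longrightarrow\buil(\bG,\Ft)^\Gamma
\]
\emph{admissible} if it is equivariant for $\bH(\Ft)\rtimes\Gal(\Ft/F)$ and maps $\apart(\bS)$ into the building of $\Cent_\bG(\bS)$ compatibly with translations. By equivariance this does not depend on $\bS$. By tame descent, $\iota$ maps $\buil(H)$ into $\buil(G)$.

Fix a Chevalley system $(u_a)$ for $(\bH,\bS)$ over $E$, with associated point $y_0\in\apart(\bS)$. Let $x_0\in\buil(\bG,K)$ be any point fixed by $\bH(K)_{y_0,0}$, and let $\bT\supset\bS$ be a $K$-split maximal torus whose apartment contains $x_0$. By $\bS$-equivariance,
\[
u_a(z)=\prod_\beta u_\beta(c_\beta z^{n_\beta}),
\]
where $\beta$ runs over the roots of $\bG$ such that $\beta|_\bS=n_\beta a$ for an integer $n_\beta\ge1$. Write $\delta_x(u)$ for the depth at $x$ of an element $u$ of a root subgroup. Since $u_a(1)$ fixes $x_0$, so does each of its factors. Thus $\delta_\beta:=\delta_{x_0}(u_\beta(c_\beta))$ lies in $[0,\infty]$, and for $v\in X_*(\bS)\otimes\R$ and $z\in\Ft$ we have
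\begin{equation}\label{eq:depth}
\delta_{x_0+v}\big(u_\beta(c_\beta z^{n_\beta})\big)=\delta_\beta+n_\beta\,\delta_{y_0+v}\big(u_a(z)\big).
\end{equation}

The following is a $\Gamma$-equivariant form of Landvogt's theorem \cite{Landvogt}.

\begin{lemma}
Admissible maps exist.
\end{lemma}

\begin{proof}
The set $C$ of points of $\buil(\bG,K)$ fixed by the bounded group $\bH(K)_{y_0,0}$ is nonempty, closed and convex. Let $x_0\in C$. The normalizer of $\bS$ in $\bH(\Ft)$ is generated by $\bS(\Ft)$ and elements of $\bH(K)_{y_0,0}$, so the map $y_0+v\mapsto x_0+v$ is equivariant for it. By \eqref{eq:depth}, any $u_a(z)$ that fixes $y_0+v$ also fixes $x_0+v$. By the construction of the building, the map therefore extends to an $\bH(\Ft)$-equivariant map $\iota_{x_0}$ on $\buil(\bH,\Ft)$.

For $(\gamma,\sigma)\in\Gamma\times\Gal(\Ft/F)$ we have $\gamma\sigma\iota_{x_0}\sigma^{-1}=\iota_{x_1}$, where $x_1=\gamma\sigma(x_0+(\sigma^{-1}y_0-y_0))$. This defines an action on $C$ with finite orbits, by isometries for an invariant metric. The Bruhat--Tits fixed-point theorem gives a fixed $x_0$, and then $\iota_{x_0}$ is admissible.
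\end{proof}

Fix any admissible $\iota$. When $p\nmid|\Gamma|$ it restricts to one of the identifications $\buil(H)=\buil(G)^\Gamma$ of \cite{PY}. From now on $x_0=\iota(y_0)$. Let $y\in\buil(S)$, put $x=\iota(y)$, and choose a maximal torus $\bT$ of $\Cent_\bG(\bS)$, defined over $F$, with $x\in\buil(T)$. Enlarge $E$ to split $\bT$.

Choose $\nu\in X_*(\bS)$ on which the distinct weights of $\bS$ in $\Lie(\bG)$ take distinct values. Each $h\in\bG(E)_{x,f}$ factors uniquely as
\begin{equation}\label{eq:cell}
h=u^-su^+,
\end{equation}
where $s$ centralizes $\bS$ and $u^\pm$ lie in the opposite unipotent radicals defined by $\nu$. All three factors lie in $\bG(E)_{x,f}$. If $h\in\bH(E)$, they are $\Gamma$-fixed by uniqueness. Then $u^\pm\in\bH(E)$, because $\pm\nu$ contracts them to $1$, and hence $s\in\bS(E)$.

\begin{proposition}\label{prop:filtr}
\leavevmode
\begin{enumerate}[\rm1)]
\item We have $\bH(E)_{y,r}\subset\bG(E)_{x,r}$ for $r\ge0$, and $\bH(E)\cap\bG(E)_{x,0^+}=\bH(E)_{y,0^+}$.
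\item Let $a\in\Phi(\bH,\bS)$. If $a^\vee\notin pX_*(\bS)$, or if $p\nmid|\Gamma|$, then some $\beta$ has $n_\beta=1$ and $\delta_\beta=0$.
\item If $p\nmid|\Gamma|$, then $(G_{x,r})^\Gamma=H_{y,r}$ for all $r>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
1) The inclusions follow from \eqref{eq:depth}, also over $K$ and at any $y'\in\apart(\bS)$. So there are homomorphisms
\[
\rho_{y'}\colon\bH(K)_{y',0:0^+}\longrightarrow\bG(K)_{\iota(y'),0:0^+}.
\]
They are injective on $\bS(K)_{0:0^+}$, since $X_*(\bS)$ is a direct summand of $X_*(\bT)$. A nontrivial normal subgroup of the points of a connected reductive group over $\bar{\mathfrak f}$ meets a maximal torus nontrivially, so $\rho_{y'}$ is injective.

Factor $h\in\bH(E)\cap\bG(E)_{x,0^+}$ as in \eqref{eq:cell}. Then $s\in\bS(E)_{0^+}$. If $u^+\notin\bH(E)_{y,0^+}$, there is $c\ge0$ such that $u^+\in\bH(E)_{y',0}\setminus\bH(E)_{y',0^+}$ for $y'=y+c\nu$. But $u^+\in\bG(E)_{x+c\nu,0^+}$, contradicting the injectivity of $\rho_{y'}$. The same argument applies to $u^-$.

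2) Suppose that there is no such $\beta$. Then $du_a(1)\in\g(K)_{x_0,0^+}$, while $du_{-a}(1)\in\g(K)_{x_0,0}$. Their bracket $\pm da^\vee(1)$ has positive depth, so $a^\vee\in pX_*(\bS)$.

Next, $\rho_{y_0}\circ u_a$ is given by the reduction of the product formula for $u_a$, in which only factors with $n_\beta\ge2$ survive. Its image is a nontrivial smooth connected $\Gamma$-fixed subgroup of the reductive quotient at $x_0$. The Lie algebra of this subgroup provides a nonzero $\Gamma$-fixed vector in $\bigoplus_{n\ge2}(\g(K)_{na})_{x_0,0:0^+}$, where $\g(K)_{na}$ denotes a weight space of $\bS$. If $p\nmid|\Gamma|$, averaging a preimage gives a nonzero vector of $\bigoplus_{n\geq 2}\g(K)_{na}$ in $\g(K)^\Gamma=\mathfrak h(K)$. This is impossible, so $p$ divides $|\Gamma|$.

3) By 2), $(\g(E)_{x,r})^\Gamma=\mathfrak h(E)_{y,r}$ for all $r$. Taking $\Gamma$-invariants is exact, so the Moy--Prasad isomorphism shows that $\bH(E)_{y,r}$ maps onto $(\bG(E)_{x,r:r^+})^\Gamma$ for $r>0$. Successive approximation gives $(\bG(E)_{x,r})^\Gamma=\bH(E)_{y,r}$. Now take Galois invariants.
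\end{proof}

\subsection{Projecting coroots}

Let $\bH^\flat$ be the product of the almost simple factors of $\bH$ over $\Fs$ that have a coroot in $pX_*(\bS)$. Such a coroot can only be that of a short root in type $B_n$, $n\ge1$, with $p=2$, and the halves of these coroots generate the coweight lattice. So $\bH^\flat$ is trivial for odd $p$, and in general it is a product of adjoint groups $\SO(2n+1)$. Put $\bS^\flat=\bS\cap\bH^\flat$, and let $\bA$ be the largest subtorus of $\bS$ centralizing $\bH^\flat$. Then
\[
\bS=\bA\times\bS^\flat,\qquad\Cent_\bH(\bA)=\bA\times\bH^\flat.
\]
Put $\bM=\Cent_\bG(\bA)$ and $Y=Y(\bA)$.

\begin{example}
The group $\bM$ need not be a torus, even for large $p$. If $p$ is odd and $\Gamma\subset\PGL(2,F)$ is a Klein four-group acting on $\bG=\GL(2)$, then $\bH$ is the centre and $\bM=\bG$. We therefore avoid the assertion of \cite[Lemma 3.1]{LN} that $\Cent_\bG(\bS)$ is a torus, which is used in the proof of \cite[Proposition 4.3]{BN}.
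\end{example}

Choose inner products on the rational cocharacter spaces of all maximal tori of $\bG$ over $\Fs$, compatibly with the action of $\bG(\Fs)\rtimes(\Gamma\times\Gal(\Fs/F))$. Let $\pi$ be the orthogonal projection of $X_*(\bT)\otimes\Q$ onto $X_*(\bA)\otimes\Q$. It is Galois-equivariant.

The normalizer of $\bT$ in $\bM(\Fs)\rtimes\Gamma$ acts on $X_*(\bT)$ through a finite group $\cW$. The vectors fixed by $\cW$ are the $\Gamma$-fixed central cocharacters of $\bM$. These take values in $\bH$ and centralize $\bS$ and $\bH^\flat$, so they form $X_*(\bA)$. Hence $\pi$ is the average over $\cW$, and it does not depend on the inner products. It kills $X_*(\bS^\flat)$, because $\bS^\flat\subset\bM_\der$. Set
\[
R=\{\pi(\alpha^\vee):\alpha\in\Phi(\bG,\bT)\}\setminus\{0\},\qquad
R_H=\{\pi(a^\vee):a\in\Phi(\bH,\bS)\}\setminus\{0\}.
\]
Thus $R_H$ consists of the coroots of $\bH$ outside $\bH^\flat$, and $R_H\cap pY=\emptyset$. Our two conditions are
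\begin{enumerate}
\item[(C1)] $\pi(X_*(\bT))\subset Y$;
\item[(C2)] every $R_H$-pure submodule of $Y$ containing $pY$ is $R$-pure.
\end{enumerate}
We consider (C2) only when (C1) holds, so that $R\subset Y$. The lattice dual to $\pi(X_*(\bT))$ is $X^*(\bT)^\cW=X^*(\bM)^\Gamma$, so (C1) agrees with the condition in the introduction. All pairs $\bS\subset\bT$ are related by conjugations in $\bH(\Fs)$ and $\bM(\Fs)$. Hence both conditions depend only on $p$ and on $(\bG,\Gamma)$ over $\Fs$.

\begin{proposition}\label{prop:C1}
If $p\nmid|\Gamma|$, then {\rm(C1)} holds.
\end{proposition}

\begin{proof}
For $\lambda\in X_*(\bT)$, the image of $\pi(\lambda)$ in $X_*(\bM^\ab)\otimes\Q$ is the $\Gamma$-average of the image of $\lambda$, so it lies in $Y(\bM^\ab)$. It thus suffices to show that $Y$ is saturated in $Y(\bM^\ab)$, that is, that $X_*(\bA)\to X_*(\bM^\ab)$ is injective modulo $p$.

Let $\lambda\in X_*(\bA)$ be congruent modulo $pX_*(\bT)$ to some $\mu\in X_*(\bT\cap\bM_\der)$. Then $d\mu(1)-d\lambda(1)$ lies in the $\Gamma$-stable lattice $\g(E)_{x,0^+}$. So does $Z-d\lambda(1)$, where $Z$ is the $\Gamma$-average of $d\mu(1)$. The group $\bM_\der^\Gamma$ is smooth with identity component $\bH^\flat$, so $Z\in\mathfrak h^\flat(E)$. Taking components of $\bS$-weight zero gives $d\lambda(1)\in\mathfrak s^\flat(E)+\mathfrak s(E)_{0^+}$. As $\bS=\bA\times\bS^\flat$, this forces $\lambda\in pX_*(\bA)$.
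\end{proof}

For a Galois-stable subspace $V\subset Y\otimes\Q$, let $\bG_V$ be the centralizer in $\bG$ of the subtorus of $\bA$ whose cocharacters are those orthogonal to $V$. It is a $\Gamma$-stable twisted Levi subgroup containing $\bM$, and $\bG_V^{[\Gamma]}=\bG_V\cap\bH$.

\begin{lemma}\label{lem:roots}
\leavevmode
\begin{enumerate}[\rm1)]
\item The roots of $\bG_V$ are the $\alpha$ with $\pi(\alpha^\vee)\in V$, and those of $\bG_V\cap\bH$ are the $a$ with $\pi(a^\vee)\in V$.
\item Assume {\rm(C1)}. If $\Lambda\subset Y$ is $R_H$-pure, then $R_H(\Lambda)\subset\Q R(\Lambda)$.
\item Assume {\rm(C1)}, and let $\cF$ be a $\cW$-stable finite set of vectors or submodules of $Y(\bT)$. Then $\Lambda\subset Y$ is $\pi(\cF)$-pure if and only if its preimage $\pi^{-1}\Lambda\subset Y(\bT)$ is $\cF$-pure.
\end{enumerate}
\end{lemma}

\begin{proof}
The inner products on $X_*(\bT)$ and $X_*(\bS)$ are invariant under the Weyl groups of $\bG$ and $\bH$, respectively. So each root of either group is a positive multiple of the inner product with its coroot. This gives 1). Each root $a$ of $\bH$ is the restriction of a root $\alpha$ of $\bG$, and then $\pi(\alpha^\vee)$ is a positive multiple of $\pi(a^\vee)$. If $\pi(a^\vee)\in R_H(\Lambda)$, purity gives $\pi(\alpha^\vee)\in\Lambda$, whence 2).

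For 3), put $U=\Q\cF(\pi^{-1}\Lambda)$, so that $\pi(U)$ is the span of the members of $\pi(\cF)$ in $\Lambda$. As $U$ is $\cW$-stable, $\pi(U)\subset U$. Therefore $\pi(Y(\bT)\cap U)=Y\cap\pi(U)$, and the claim follows.
\end{proof}

\subsection{Restricting a lift}

\begin{definition}\label{def:lift}
A character-datum $\Sigma=(\vec\bG,x,\vec r,\vec\phi)$ is \emph{$\Gamma$-invariant} if $\Gamma$ preserves $x$, each $\bG^i$, and each $\phi_i|_{G^i_{x,0^+}}$. Let $\Delta=(\vec\bH,y,\vec t,\vec\xi)$ be a character-datum for $H$ with depths $t_0<\dots<t_n$, and put $I_j=\{i:t_{j-1}<r_i\le t_j\}$. We call $\Sigma$ a \emph{lift} of $\Delta$ if
\begin{enumerate}[(i)]
\item $\Sigma$ is $\Gamma$-invariant and $x=\iota(y)$;
\item $r_d=t_n$, each $t_j$ is some $r_i$, and $(\bG^i)^{[\Gamma]}=\bH^j$ for $i\in I_j$;
\item $\Sigma^\Gamma=(\vec\bH,y,\vec t,\vec\xi')$, where $\xi'_j=\prod_{i\in I_j}\phi_i|_{H^j}$, is a refactorization of $\Delta$.
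\end{enumerate}
\end{definition}

Conditions (ii) and (iii) spell out the conclusion of \cite[Theorem 4.1]{BN}. The \emph{$\Gamma$-stable} data of \cite[Definition 3.1]{BN} are slightly more general than invariant ones. For them, $\Gamma$ need only preserve the image of $x$ in the reduced building, the groups $\bG^i$, and the restrictions $\phi_i|_{G^i_{x,s_i^+}}$. If $p\nmid|\Gamma|$, this makes no difference to the existence of lifts. Indeed, one may replace the character of $G^{i,\ab}_{0^+}$ given by $\phi_i$ with its average $(\prod_\gamma\phi_i\circ\gamma)^{1/|\Gamma|}$. This changes $\phi_i$ neither on $G^i_{x,r_i}$ nor on $H\cap G^i_{x,0^+}$.

Given $\Delta$, we always choose $\bS\subset\bH^0$ with $y\in\buil(S)$. Since $\Lambda_{t_j}(\xi_{j,S})\supset pY(\bS)$, genericity forces every coroot in $pY(\bS)$ to belong to $\bH^0$. As $\bH^0$ is a twisted Levi subgroup, we get
\begin{equation}\label{eq:flat}
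\bH^\flat\subset\bH^0.
\end{equation}

\begin{proposition}\label{prop:restrict}
Let $\Sigma$ be a lift of $\Delta$ in which each $\bG^i$ has the form $\bG_V$. Then $K_+(\Sigma)\cap H=K_+(\Delta)$ and $\vartheta(\Sigma)|_{K_+(\Delta)}=\vartheta(\Delta)$. If $p\nmid|\Gamma|$, then also $K_+(\Sigma)^\Gamma=K_+(\Delta)$.
\end{proposition}

\begin{proof}
Suppose that $\beta|_\bS$ is a positive multiple of a root $a$ of $\bH$. Then $\beta$ is a root of $\bG^i$ if and only if $a$ is a root of $\bG^i\cap\bH$, so $f_\Sigma(\beta)=f_\Delta(a)$. By \eqref{eq:depth}, $\bH(E)_{y,f_\Delta}\subset\bG(E)_{x,f_\Sigma}$.

Conversely, factor $h\in\bH(E)\cap\bG(E)_{x,f_\Sigma}$ as in \eqref{eq:cell}. The factors lie in $\bH(E)_{y,0^+}$ by Proposition~\ref{prop:filtr}. Suppose that $u^+\notin\bH(E)_{y,f_\Delta}$, and write it as a product of root elements in increasing order of $\langle a,\nu\rangle$. After removing initial factors, we may assume that the first one, $u_a(z)$, is not in $\bH(E)_{y,f_\Delta}$. Then $a$ is not a root of $\bH^0$, so $a^\vee\notin pX_*(\bS)$. Take $\beta$ as in Proposition~\ref{prop:filtr}(2). The later factors have larger $\nu$-weight, so the $\beta$-component of $u^+$ is $u_\beta(c_\beta z)$. Its depth at $x$ equals that of $u_a(z)$ at $y$, contradicting $u^+\in\bG(E)_{x,f_\Sigma}$. The same applies to $u^-$. Taking Galois invariants gives $K_+(\Sigma)\cap H=K_+(\Delta)$. If $p\nmid|\Gamma|$, then $K_+(\Sigma)^\Gamma\subset H$ by Proposition~\ref{prop:filtr}(3).

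For $i\in I_j$ we have $t_j\ge r_i$, so \eqref{eq:depth} shows that the subgroup $J(\bH^j,t_j)$ of $H$ lies in $J(\bG^i,r_i)$. Hence $\prod_{i\in I_j}\hat\phi_i$ restricts to $\hat\xi'_j$. So $\vartheta(\Sigma)$ restricts to $\vartheta(\Sigma^\Gamma)$, which is $\vartheta(\Delta)$ by Lemma~\ref{lem:refactor}.
\end{proof}

\section{Lifting characters in arbitrary residual characteristic}\label{sec:lift}

We can now state our main result in full.

\begin{theorem}\label{th:main}
The following are equivalent.
\begin{enumerate}[\rm(a)]
\item Over every finite tame extension of $F$, every character-datum $\Delta$ for $\bH$ has a lift.
\item Conditions {\rm(C1)} and {\rm(C2)} hold.
\end{enumerate}
When they hold, $\Delta$ has a lift $\Sigma$ with $K_+(\Sigma)\cap H=K_+(\Delta)$ and $\vartheta(\Sigma)|_{K_+(\Delta)}=\vartheta(\Delta)$.

If $p\nmid|\Gamma|$, then {\rm(C1)} is automatic, any two lifts of a datum are refactorizations of each other, and {\rm(a)} and {\rm(b)} are also equivalent to:
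\begin{enumerate}
\item[\rm(c)] Over every finite tame extension of $F$, for every $\Delta$ there is a $\Gamma$-stable character-datum $\Sigma$, at any point of the building, with $K_+(\Sigma)^\Gamma=K_+(\Delta)$ and $\vartheta(\Sigma)|_{K_+(\Delta)}=\vartheta(\Delta)$.
\end{enumerate}
\end{theorem}

We say that $(\bG,\Gamma)$ has the \emph{lifting property} if (a) holds. It cannot be read off from $p$ and the isomorphism classes of the three groups.

\begin{example}
Let $F=\Q_3$ and let $\bG$ be split of type $G_2$. Take orthogonal roots $a$ and $b$, and let $\Gamma$ be a quaternion group of order $8$ in the subgroup $\SL(2,F)$ attached to $b$. Then $\bH$ is the subgroup $\SL(2)$ attached to $a$. We have $Y=\Z_{(3)}a^\vee$ and $\pi(\alpha^\vee)=\frac12\langle a,\alpha^\vee\rangle a^\vee$. The only lattice to test is $3Y$, which is $R_H$-pure. If $a$ is short, then $R\cap3Y=\emptyset$ and lifting holds, although $3$ is bad for $\bG$. If $a$ is long, then $\frac32a^\vee\in R\cap 3Y$ and lifting fails.
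\end{example}

\subsection{Lifting a single character-datum}

Let $\Delta=(\vec\bH,y,\vec t,\vec\xi)$ be a character-datum for $H$, with $\bS$, $\bA$, $\bT$ and $x=\iota(y)$ as in Section~\ref{sec:restrict}. Put
\[
\theta=\prod_j\xi_j|_{A_{0^+}},\qquad\Lambda_r=\Lambda_r(\theta)\subset Y.
\]
By \eqref{eq:flat}, each $\xi_j$ is trivial on $S^\flat_{0^+}$. Lemma~\ref{lem:howe} for $\bH$ therefore shows that $\theta$ has depth $t_n$, that each $\Lambda_r$ is $R_H$-pure, and that
\begin{equation}\label{eq:Hroots}
\Phi(\bH^j,\bS)=\{a:\pi(a^\vee)\in\Lambda_r\}\qquad\text{for }t_{j-1}<r\le t_j.
\end{equation}

\begin{theorem}\label{th:single}
\leavevmode
\begin{enumerate}[\rm1)]
\item Assume {\rm(C1)}. If $\Lambda_r$ is $R$-pure for all $r>0$, then $\Delta$ has a lift in which each $\bG^i$ has the form $\bG_V$.
\item Assume $p\nmid|\Gamma|$. If $\Delta$ has a lift, then $\Lambda_r$ is $R$-pure for all $r>0$, and the lift is unique up to refactorization.
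\end{enumerate}
\end{theorem}

The second part rests on a lemma that we shall also use when $p$ divides $|\Gamma|$. Call $r>0$ \emph{$\Gamma$-divisible} if $E^\times_r\subset(E^\times_{0^+})^{|\Gamma|}E^\times_{r^+}$ for every finite tame $E/F$. If $p\nmid|\Gamma|$, every $r$ has this property. In general, every large integer multiple of $|\Gamma|$ has it. This follows from the logarithm in characteristic zero, and from the identity $(1+z)^p=1+z^p$ in characteristic $p$.

\begin{lemma}\label{lem:invariant}
Let $\bL\subset\bL'$ be $\Gamma$-stable twisted Levi subgroups with $\bA\times\bH^\flat\subset\bL$ and $\bM\subset\bL'$. Let $\phi$ be an $L'$-generic quasicharacter of $L$, of $\Gamma$-divisible depth $r$, that gives a $\Gamma$-invariant character of $L^\ab_{0^+}$. Then $\bM\subset\bL$ and $Y(\bT)\cap\ker\pi\subset\Lambda_r(\phi_T)$. If $p\nmid|\Gamma|$, then $\phi_T=\phi_T\circ\pi$.
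\end{lemma}

\begin{proof}
Let $\bZ$ be the largest $\Gamma$-fixed central torus of $\bL$. It lies in $\bH$ and centralizes $\bA\times\bH^\flat$, so $\bZ\subset\bA$. Let $\bT'$ be a maximal torus of $\bL$, and let $\lambda\in Y(\bT')$ be orthogonal to $X_*(\bZ)$. Its image $\bar\lambda\in Y(\bL^\ab)$ satisfies $\sum_\gamma\gamma\bar\lambda=0$. By invariance,
\[
(\phi_{T'}\circ\Nm\circ\lambda)^{|\Gamma|}=1.
\]
Since $r$ is $\Gamma$-divisible, $\lambda\in\Lambda_r(\phi_{T'})$. If $p\nmid|\Gamma|$, then $\phi_{T'}\circ\Nm\circ\lambda$ is even trivial on $E^\times_{0^+}$.

By genericity, it follows that no root of $\bL'$ outside $\bL$ is trivial on $\bZ$. Hence $\bL=\Cent_{\bL'}(\bZ)\supset\bM$. We may now take $\bT'=\bT$. The remaining claims follow because $\ker\pi$ is orthogonal to $X_*(\bZ)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:single}]
1) By (C1) we may form the character $\tau=\theta\circ\pi$ of $T_{0^+}$. It has depth $t_n$, it restricts to $\prod_j\xi_j$ on $S_{0^+}$, and $\Lambda_r(\tau)=\pi^{-1}\Lambda_r$. Put $V_r=\Q R(\Lambda_r)$, so that $Y\cap V_r\subset\Lambda_r$ by hypothesis. By Lemma~\ref{lem:roots}(1),
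\begin{equation}\label{eq:Groots}
\Phi(\bG_{V_r},\bT)=\{\alpha:\alpha^\vee\in\Lambda_r(\tau)\}.
\end{equation}
By Lemma~\ref{lem:roots}(2), an element of $R_H$ lies in $V_r$ if and only if it lies in $\Lambda_r$. With \eqref{eq:Hroots} this gives
\begin{equation}\label{eq:meet}
\bG_{V_r}\cap\bH=\bH^j\qquad\text{for }t_{j-1}<r\le t_j.
\end{equation}
Let $r_0<\dots<r_{d-1}$ be the numbers $r\in(0,t_n)$ with $V_r\ne V_{r^+}$. Put $r_d=t_n$ and $\bG^i=\bG_{V_{r_i}}$. Then $\bG^0\subsetneq\dots\subsetneq\bG^d$, and \eqref{eq:meet} gives Definition~\ref{def:lift}(ii).

We next construct the quasicharacters. Let $\bD^i$ be the quotient torus of $\bG^i$ with $X^*(\bD^i)=X^*(\bG^i)^\Gamma$. Its characters are the $\cW$-invariant characters of $\bT$ that kill the coroots of $\bG^i$, that is, the characters of $\bT$ that kill $V_{r_i}+\ker\pi$. So $\bD^i=\bT/\bT^i$, where $\bT^i$ is the subtorus with rational cocharacter space $V_{r_i}+\ker\pi$. For $r_{i-1}<r\le r_i$ we have
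\[
\pi(Y(\bT^i))\subset Y\cap V_r\subset\Lambda_r.
\]
Hence $\tau|_{T_{r_{i-1}^+}}$ descends to $D^i_{r_{i-1}^+}$. Extend it to $D^i$ and pull it back to $G^i$. The result is a $\Gamma$-invariant quasicharacter $\chi_i$ that agrees with $\tau$ on $T_{r_{i-1}^+}$. Put $\chi_{d+1}=1$ and
\[
\phi_i=\chi_i\cdot\chi_{i+1}^{-1}|_{G^i}.
\]
Then $\phi_i$ is trivial on $T_{r_i^+}$, so its depth is at most $r_i$. Let $\alpha$ be a root of $\bG^{i+1}$ outside $\bG^i$. As $\chi_{i+1}$ kills $\bG^{i+1}_\der(F)$, we have $\phi_i\circ\Nm\circ\alpha^\vee=\tau\circ\Nm\circ\alpha^\vee$ on $E^\times_{r_i}$, and this is nontrivial by \eqref{eq:Groots}. Also $\phi_d=\tau\ne1$ on $T_{r_d}$. So each $\phi_i$ is $G^{i+1}$-generic of depth $r_i$, and $\Sigma=(\vec\bG,x,\vec r,\vec\phi)$ is a $\Gamma$-invariant character-datum.

It remains to check Definition~\ref{def:lift}(iii). Let $i=\min I_j$, so that $r_{i-1}=t_{j-1}$ and $\prod_{k\ge j}\xi'_k=\chi_i|_{H^j}$. On $S_{t_{j-1}^+}$ this equals $\tau$, hence $\prod_{k\ge j}\xi_k$. So $\epsilon_j=\prod_{k\ge j}\xi'_k\xi_k^{-1}$ has depth at most $t_{j-1}$. Finally $\xi'_j=\xi_j\epsilon_j\epsilon_{j+1}^{-1}$, where $\epsilon_{j+1}$ is a quasicharacter of $H^{j+1}$ of depth at most $t_j$ and $\epsilon_{n+1}=1$. Thus $\xi_j'$ is $H^{j+1}$-generic of depth $t_j$, and $\Sigma^\Gamma$ is a refactorization of $\Delta$.

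2) Condition (C1) holds by Proposition~\ref{prop:C1}. Let $\Sigma$ be any lift. Applying Lemma~\ref{lem:invariant} to $\phi_d,\phi_{d-1},\dots,\phi_0$ in turn, we find that $\bT\subset\bM\subset\bG^0$ and that $\tau=\prod_i\phi_i|_{T_{0^+}}$ satisfies $\tau=\tau\circ\pi$. By Definition~\ref{def:lift}(iii), $\tau$ restricts to $\theta$ on $A_{0^+}$. So $\tau=\theta\circ\pi$ depends only on $\Delta$. By Lemma~\ref{lem:howe}, $\Sigma$ is unique up to refactorization and each $\pi^{-1}\Lambda_r$ is $\Phi^\vee$-pure. Now apply Lemma~\ref{lem:roots}(3).
\end{proof}

\subsection{Lifting all character-data}

The lattices $\Lambda_r$ can have arbitrarily large index in $Y$. The next lemma reduces their purity to a question modulo $p$.

\begin{lemma}\label{lem:chain}
Let $\cR$ and $\cR'$ be finite sets of vectors or submodules of $Y$. Suppose that each $\cR'$-pure submodule $\Lambda$ satisfies $\Q\cR'(\Lambda)\subset\Q\cR(\Lambda)$, and is $\cR$-pure if it contains $pY$. Let $Y=\Lambda^0\supset\Lambda^1\supset\cdots$ be $\cR'$-pure submodules with $p\Lambda^k\subset\Lambda^{k+1}$. Then every $\Lambda^k$ is $\cR$-pure.
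\end{lemma}

\begin{proof}
Put $\cS=\cR\cup\cR'$ and $Y^k=Y\cap\Q\cS(\Lambda^k)=Y\cap\Q\cR(\Lambda^k)$. We prove by induction that
\[
Y^k\subset\Lambda^k\qquad\text{and}\qquad\cS(Y^k+pY)=\cS(\Lambda^k).
\]
The first statement is the required purity. Both are clear for $k=0$.

Assume them for $k$, and put $\Lambda=(Y^k\cap\Lambda^{k+1})+pY$. Since $Y^k$ is saturated, $pY\cap Y^k=pY^k\subset\Lambda^{k+1}$. Hence
\[
\Lambda\cap Y^k=\Lambda^{k+1}\cap Y^k.
\]
Any member of $\cS$ lying in $\Lambda$ or in $\Lambda^{k+1}$ belongs to $\cS(\Lambda^k)$, so it lies in $Y^k$. Therefore $\cS(\Lambda)=\cS(\Lambda^{k+1})$, and $\Lambda$ is pure for $\cR$, or for $\cR'$, exactly when $\Lambda^{k+1}$ is. So $\Lambda$ is $\cR'$-pure. It contains $pY$, so it is $\cR$-pure, and hence so is $\Lambda^{k+1}$. It follows that $Y^{k+1}+pY\subset\Lambda$, which gives the second statement for $k+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
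Assume (b), and let $\Delta$ be given. As (b) is insensitive to base change, we may suppose that $\Delta$ is defined over $F$. By \eqref{eq:pstep} and Lemma~\ref{lem:roots}(2), Lemma~\ref{lem:chain} applies to the distinct lattices among the $\Lambda_r$, with $\cR=R$ and $\cR'=R_H$. So they are $R$-pure. Theorem~\ref{th:single} and Proposition~\ref{prop:restrict} now give (a) and the statement on semisimple characters. If $p\nmid|\Gamma|$, they also give uniqueness and (c), while (C1) is automatic by Proposition~\ref{prop:C1}. It remains to deduce (b) from (a), and from (c).

\smallskip
\noindent\emph{Test data.} Replace $F$ by a finite tame extension so that $\bG$ and $\bS$ split and $[\mathfrak f:\mathbb F_p]\ge\dim\bA$. Fix $y\in\apart(\bS)$ and put $x=\iota(y)$; we may take $\bT$ split as well. Fix a $\Gamma$-divisible integer $t>0$. We may assume $Y\ne0$, since otherwise (b) is trivial.

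Let $\Lambda$ be $R_H$-pure with $pY\subset\Lambda\subsetneq Y$. Put $V=\Q R_H(\Lambda)$ and $\bH'=\bG_V\cap\bH$. Then $Y(\bH'^{\,\ab})=Y/(Y\cap V)$ and $Y\cap V\subset\Lambda$. Choose a linear map $\ell\colon Y/(Y\cap V)\to\mathfrak o$ such that the induced map $Y\to\mathfrak f$ has kernel $\Lambda$. The rule
\[
\lambda(1+\varpi^tz)\longmapsto\psi(\ell(\lambda)z)\qquad(z\in\mathfrak o)
\]
defines a character of $(H'^{\,\ab})_{t:t^+}$. Extend it to $H'^{\,\ab}$ and pull it back to a quasicharacter $\xi$ of $H'$. Then $\xi$ has depth $t$ and $\Lambda_t(\xi|_{A_{0^+}})=\Lambda$, so $\xi$ is $H$-generic. Let $\Delta_\Lambda=(\bH'\subseteq\bH,y,t,\xi)$.

\smallskip
\noindent\emph{Proof that {\rm(a)} implies {\rm(b)}.} Let $\Sigma$ be a lift of $\Delta_\Lambda$. Its last quasicharacter $\phi=\phi_d$ has depth $t$ and agrees with $\xi$ on $A_t$. By Lemma~\ref{lem:invariant}, $\bT\subset\bG^d$, and the lattice $\tilde\Lambda=\Lambda_t(\phi_T)$ satisfies
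\begin{equation}\label{eq:tilde}
\tilde\Lambda\supset pY(\bT)+(Y(\bT)\cap\ker\pi),\qquad\tilde\Lambda\cap Y=\Lambda.
\end{equation}
First take $\Lambda=pY$, which is $R_H$-pure because it contains no element of $R_H$. Put $Y^+=\pi(Y(\bT))\supset Y$. By \eqref{eq:tilde}, $Y\cap pY^+\subset\tilde\Lambda\cap Y=pY$. So $Y/pY\to Y^+/pY^+$ is injective, and thus bijective, the ranks being equal. Nakayama's lemma gives $Y^+=Y$, which is (C1).

For general $\Lambda$, \eqref{eq:tilde} now says that $\tilde\Lambda=\pi^{-1}\Lambda$. This lattice is $\Phi^\vee$-pure, by Lemma~\ref{lem:howe} applied to $(\bG^d\subseteq\bG,x,t,\phi)$. By Lemma~\ref{lem:roots}(3), $\Lambda$ is $R$-pure. This is (C2).

\smallskip
\noindent\emph{Proof that {\rm(c)} implies {\rm(b)}.} Here $p\nmid|\Gamma|$, so (C1) holds. Define $X\in\mathfrak t^*_{-t}$ by $X(d\lambda(1))=\varpi^{-t}\ell(\pi(\lambda))$. It lies in $X^*(\bM)^\Gamma\otimes F$, so it is $\Gamma$-fixed as an element of $\g^*$. The character $\eta_X$ of $G_{x,t}$ is thus $\Gamma$-invariant. It agrees with $\vartheta(\Delta_\Lambda)$ on $(G_{x,t})^\Gamma=H_{y,t}$, since both are trivial on root subgroups and equal $\xi$ on $S_t$.

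Let $\Sigma$ be given by (c) for $\Delta_\Lambda$, with point $x'$ and largest depth $r=r_d$. Choose a maximal torus $\bT'\subset\bG^0$ with $x'\in\buil(T')$, and let $X'$ realize $\phi=\phi_d$. On $G_{x',r}$ we have $\vartheta(\Sigma)=\eta_{X'}$, and this character is $\Gamma$-invariant. So $\eta_X\eta_{X'}^{-1}$ is an invariant character of the pro-$p$ group $P=G_{x,t}\cap G_{x',r}$, and it is trivial on $P^\Gamma$. Since $p\nmid|\Gamma|$, the group $P^\Gamma$ maps onto every quotient of $P$ with trivial action. Hence $\eta_X=\eta_{X'}$ on $P$. Computing in an apartment containing $x$ and $x'$, we see that $\psi\circ(X-X')$ is trivial on $\g_{x,t}\cap\g_{x',r}$. By duality there is an element
\[
Z\in(X+\g^*_{x,(-t)^+})\cap(X'+\g^*_{x',(-r)^+}).
\]

We now use the fact that associate Moy--Prasad types have conjugate semisimple parts (cf.\ \cite{CDT}), and include the argument. Let $\Omega$ be an algebraically closed valued extension of $F$ with value group $\R$, and choose $c\in\Omega$ of valuation $\max(r,t)$. Fix a Chevalley model of $(\bG,\bT)$ over $\Z$, and $g\in\bG(E)$ with $g\bT'g^{-1}=\bT$. The group $\bT(\Omega)$ is transitive on $\apart(\bT)$. Hence $cZ$ has two integral $\bG(\Omega)$-conjugates whose reductions are $\overline{cX}$ and $\overline{c\,gX'}$. Every invariant polynomial over $\Z$ takes the same value on these two vectors. By \cite[Theorem 3]{Seshadri}, such invariants separate disjoint closed orbits in each geometric fibre. Both vectors are fixed by the maximal torus, so their orbits are closed, and therefore equal. By conjugacy of maximal tori in the stabilizer, the vectors are conjugate under the Weyl group. One of them is nonzero, so both are, and $r=t$.

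By \eqref{eq:LambdaX}, it follows that $\pi^{-1}\Lambda$ is conjugate to $\Lambda_t(\phi_{T'})$, which is pure for the coroots by Lemma~\ref{lem:howe}. So $\Lambda$ is $R$-pure by Lemma~\ref{lem:roots}(3).
\end{proof}

\subsection{Evaluating the criterion}

If $p$ is good for $\bH$ and prime to $|\pi_1(\bH_\der)|$, every submodule is $R_H$-pure, and (C2) simply says that $R$ is $p$-unimodular. The same hypothesis on $\bG$ removes (C2) altogether.

\begin{corollary}\label{cor:good}
Suppose that $p$ is good for $\bG$ and $p\nmid|\pi_1(\bG_\der)|$. Then $(\bG,\Gamma)$ has the lifting property if and only if {\rm(C1)} holds. In particular it does if $p\nmid|\Gamma|$.

Conversely, suppose that $p$ is bad for $\bG$ or divides $|\pi_1(\bG_\der)|$. Then over some finite tame extension of $F$ there is a group $\Gamma$ of order prime to $p$ for which even statement {\rm(c)} of Theorem~\ref{th:main} fails.
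\end{corollary}

\begin{proof}
In the first case $\Phi^\vee$ is $p$-unimodular, so (C1) implies (C2) by Lemma~\ref{lem:roots}(3). In the second, choose a prime $l\ne2,p$ and an extension that splits a maximal torus $\bT$ and contains the $l$th roots of unity. Let $\Gamma$ be the group of inner automorphisms given by the $l$-torsion of $\bT$. Then $\bH=\bT$, the set $R_H$ is empty, and $R=\Phi^\vee$ is not $p$-unimodular. So (C2) fails.
\end{proof}

\begin{example}\label{ex:wild}
Let $F$ have characteristic zero. Let $\Gamma\subset\PGL(m,F)$ be finite and absolutely irreducible, acting on $\bG=\GL(F^n\otimes F^m)$ through the second factor. Then $\bH=\GL(n)$ and $\bM=\GL(m)^n$, and $X^*(\bM)^\Gamma\to X^*(\bA)$ is multiplication by $m$ on $\Z^n$. So lifting holds if and only if $p\nmid m$, whatever the order of $\Gamma$. This includes the icosahedral group with $m=2$ and $p=3$ or $5$.

If instead $\Gamma$ permutes the factors of $\GL(n)^m$ cyclically, the same map is again multiplication by $m$. Now lifting fails whenever $p$ divides $|\Gamma|$, even if $p>n$.
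\end{example}

\begin{theorem}\label{th:cyclic}
Let $\bG$ be absolutely almost simple, and let $\Gamma=\langle\gamma\rangle\ne1$ have order prime to $p$. Then $(\bG,\Gamma)$ has the lifting property if and only if one of the following holds:
\begin{enumerate}[\rm(i)]
\item $p$ is good for $\bG$ and $p\nmid|\pi_1(\bG)|$;
\item $\bG$ has type $A$ and $\gamma$ is outer;
\item $\gamma$ is outer and $(\bG,\bH,p)$ has type $(E_6,F_4,3)$ or $(D_4,G_2,2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We must decide (C2), and may work over $\Fs$. By Corollary~\ref{cor:good} we may assume that (i) fails. By \cite[\S\S7--8]{Steinberg}, $\gamma$ preserves a Borel pair, and we may take $\bT$ to be its torus and $\bS=(\bT^\gamma)^\circ$. We use the description of the roots of $\bH$ in \cite[\S1.3]{KS}.

Suppose first that $p=2$ and $\bG=\SO(2n+1)$. Then $\bH$ is a proper Levi subgroup, so $Y\ne0$. The coroots in $2X_*(\bT)$ span $X_*(\bT)\otimes\Q$, so $R$ meets $2Y$. Thus $2Y$ is $R_H$-pure and not $R$-pure, and (C2) fails.

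In all other cases $\bA=\bS$. This needs checking only for triality with $p=2$. There each coroot of $\bH$ is a coroot of the restricted root system $G_2$, so it pairs to an odd number with some restricted root. Now $R$ is an irreducible root system, possibly nonreduced, whose Weyl group $W_R$ preserves $Y$. After rescaling its elements by units of $\Z_{(p)}$, the set $R_H$ is a root subsystem of $R$.

\smallskip
\noindent\emph{Step 1: in the following six cases, {\rm(C2)} forces $R_H=R$.}
\[
\begin{array}{c|cccccc}
R&G_2&F_4&E_6^\ad&E_7^\ad&E_8&E_8\\\hline
p&2&3&3&2&3&2\\
\Theta&\emptyset&\emptyset&A_2&D_4&A_2&D_4\\
R\cap\Theta^\perp&G_2&F_4&A_2^2&A_1^3&E_6&D_4\\
\Psi&A_1\tilde A_1&A_2\tilde A_2&A_2^2&A_1^3&A_2^3&A_1^4
\end{array}
\]
Here $Y$ is the weight lattice of $R$, localized at $p$. We take a Levi subsystem $\Theta$ and a closed subsystem $\Psi\subset R\cap\Theta^\perp$ of the indicated types, and put $Y'=Y\cap\Theta^\perp$. In each case $\langle\Psi\rangle$ has index $p$ in $Y'$. Moreover, a generator of the quotient has nonzero image in the weight lattice modulo the root lattice of \emph{every} factor $A_{p-1}$ of $\Psi$. For $G_2$ and $F_4$ this holds because each factor is a Levi subsystem. In the other four cases the generator is the usual glue vector, of norm $4/3$, $3/2$, $2$ and $2$, respectively. A proper subsystem of $A_{p-1}$ generates a saturated submodule of the localized weight lattice. It follows that every proper subsystem of $\Psi$ generates a saturated submodule of $Y$.

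Put $\Lambda=\langle\Psi\rangle+pY$, so that $\Lambda\cap Y'=\langle\Psi\rangle$. A root in $\Lambda$ pairs with $\Theta$ into $p\Z$. A root not orthogonal to $\Theta$ pairs to $\pm1$ with some element of $\Theta$. Hence $R(\Lambda)\subset Y'$, and so $R(\Lambda)=\Psi$. Thus $\Lambda$ is not $R$-pure, while it is $R_H$-pure unless $\Psi\subset R_H$. The $W_R$-conjugates of $\Psi$ cover $R$, so (C2) forces $R_H=R$.

\smallskip
\noindent\emph{Step 2: $\gamma$ is outer.} The coinvariants of $\gamma$ on the $p$-part of $\pi_1(\bG)$ vanish, so $R$ generates $Y$. If $R$ has type $B$, $C$ or $BC$, then $p$ is odd and $R$ is $p$-unimodular, so (C2) holds. As (i) fails, this is case (ii). Otherwise $(R,p)$ is $(F_4,3)$ or $(G_2,2)$. By Step 1, (C2) then holds exactly when $R_H=R$, which is case (iii).

\smallskip
\noindent\emph{Step 3: $\gamma$ is inner.} Now $R=\Phi^\vee$ is not $p$-unimodular. Assume (C2); we derive a contradiction. Enlarging $R_H$ preserves (C2), so we may replace $\gamma$ by a power of prime order $l\ne p$.

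Let $\Lambda$ be minimal among the submodules that contain $pY$ and are not $R$-pure. By (C2) it is not $R_H$-pure. Then $\langle R_H(\Lambda)\rangle+pY$ is not $R_H$-pure either, and so not $R$-pure. By minimality it equals $\Lambda$. Hence $\Lambda$ lies in $\Lambda_H=(Y\cap\Q R_H)+pY$, and the same is true of its $W_R$-conjugates. So $\Lambda_H$ contains a full orbit of roots. Being $R_H$-pure, $\Lambda_H$ is $R$-pure, and therefore equal to $Y$. This shows that $\bH$ is semisimple.

The diagram of $\bH$ is thus obtained from the extended diagram of $\bG$ by deleting a node of mark $l$, and $|\pi_1(\bH)|$ divides $l|\pi_1(\bG)|$. By (C2), $R_H$ is not $p$-unimodular. So $p$ is bad for $\bH$ or divides $|\pi_1(\bG)|$. As $p\ne l$, the extended diagrams leave only these possibilities for $(\bG,\bH,p)$:
\[
(E_6^\ad,A_5A_1,3),\quad(E_7^\ad,A_5A_2,2),\quad(E_8,E_7A_1,3),\quad(E_8,E_6A_2,2).
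\]
All four are excluded by Step 1.
\end{proof}

\subsection{Relation to Yu's second genericity condition}

Let $p$ be odd, so that $\bA=\bS$. The constructions of \cite{Yu,KY} ask that each $\phi_i$ satisfy condition GE2 of \cite[\S8]{Yu}. By \eqref{eq:LambdaX}, it says that any $w$ in the Weyl group $W(\bG^{i+1},\bT)$ with $(w-1)Y(\bT)\subset\Lambda_{r_i}(\phi_{i,T})$ lies in $W(\bG^i,\bT)$. It is automatic if $p$ is good for $\bG$ and $X^*(\bT)/\Z\Phi$ has no $p$-torsion \cite[Lemma 8.1]{Yu}. To treat it in general, put
\begin{align*}
\cF&=\{(w-1)Y(\bT):w\in W(\bG,\bT)\},\\
\cF_H&=\{(w-1)Y:w\in W(\bH,\bS)\}.
\end{align*}

\begin{theorem}\label{th:GE2}
Let $p$ be odd. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item Over every finite tame extension of $F$, each character-datum for $\bH$ that satisfies GE2 has a lift that satisfies GE2.
\item Condition {\rm(C1)} holds, and every $\cF_H$-pure submodule of $Y$ containing $pY$ is $\pi(\cF)$-pure.
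\end{enumerate}
\end{theorem}

\begin{proof}
As $p$ is odd, $(s_\alpha-1)Y(\bT)=\Z_{(p)}\alpha^\vee$. Each $w$ is a product of reflections whose coroots lie in, and span, $(w-1)Y(\bT)\otimes\Q$. So a submodule is $\cF$-pure if and only if it is $\Phi^\vee$-pure and contains $(w-1)Y(\bT)$ only for $w$ in the Weyl group of the coroots it contains. The same holds for $\cF_H$.

Let $\Sigma$ and $\tau$ be as in Lemma~\ref{lem:howe}. For $w\in W(\bG^{i+1},\bT)$, the module $(w-1)Y(\bT)$ lies in $Y(\bT\cap\bG^{i+1}_\der)$, where $\Lambda_{r_i}(\phi_{i,T})$ and $\Lambda_{r_i}(\tau)$ agree. By descending induction on $i$, it follows that $\Sigma$ satisfies GE2 if and only if every $\Lambda_r(\tau)$ is $\cF$-pure.

Assume (b), and let $\Delta$ satisfy GE2. Its lattices $\Lambda_r$ are then $\cF_H$-pure. For any $\cF_H$-pure $\Lambda$ we have $\Q\cF_H(\Lambda)=\Q R_H(\Lambda)\subset\Q R(\Lambda)$, by Lemma~\ref{lem:roots}(2). So Lemma~\ref{lem:chain} applies with $\cR=\pi(\cF)$ and $\cR'=\cF_H$. The $\Lambda_r$ are thus $\pi(\cF)$-pure, and in particular $R$-pure. The lift constructed in Theorem~\ref{th:single} has $\Lambda_r(\tau)=\pi^{-1}\Lambda_r$. This is $\cF$-pure by Lemma~\ref{lem:roots}(3), so the lift satisfies GE2.

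Assume (a). If $pY\subset\Lambda\subsetneq Y$ and $\Lambda$ is $\cF_H$-pure, the test datum $\Delta_\Lambda$ satisfies GE2. This applies to $\Lambda=pY$, since for odd $p$ a finite group of automorphisms of a lattice acts faithfully modulo $p$. The argument following \eqref{eq:tilde} now gives (C1), and then $\Lambda_t(\phi_T)=\pi^{-1}\Lambda$ for each such $\Lambda$. As $\phi$ satisfies GE2, this lattice is $\cF$-pure. So $\Lambda$ is $\pi(\cF)$-pure.
\end{proof}

The two criteria do differ.

\begin{example}
Let $p=3$, and let $\bH=\SO(3)$ be the fixed-point subgroup of an outer involution of $\bG=\SL(3)$. Every character-datum for $H$ lifts, by Corollary~\ref{cor:good}. Here $Y=\Z_{(3)}(1,0,-1)$ and $\pi(a,b,c)=\frac{a-c}2(1,0,-1)$. For a $3$-cycle $w$ one finds $\pi((w-1)Y(\bT))=3Y$. So $3Y$ is $\cF_H$-pure but not $\pi(\cF)$-pure. The datum $\Delta_{3Y}$ satisfies GE2, and none of its lifts does.
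\end{example}

\end{document}
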